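\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\def\z{{\mathbb Z}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\cC{{\mathcal C}}
\def\cI{{\mathcal I}}
\def\cJ{{\mathcal J}}
\def\dsum{\sideset{}{^*}\sum}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\begin{document}

\centerline{\large\bf Cumulative merging percolation on the line:}
\medskip
\centerline{\large\bf critical and near-critical behavior}
\bigskip\bigskip

{\leftskip=1.5truecm \rightskip=1.5truecm \small
\noindent{\slshape\bfseries Summary.} We study the phase transition of the cumulative merging percolation of M\'enard and Singh~\cite{MS} on $\z$. At the critical point $p_c$, the cluster of the origin has at least $n$ points with probability $(\log n)^{-1/2+o(1)}$. At $p_c+\varepsilon$, it is infinite with probability $(\log\frac1\varepsilon)^{-1/2+o(1)}$. At $p_c-\varepsilon$, the logarithm of its mean size is equivalent to $\frac{1}{2\log 2}\log\frac1\varepsilon\,\log\log\frac1\varepsilon$.
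\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $0<p<1$, and let $\omega\subset\z$ contain each site independently with probability $p$. Partition $\omega$ into singletons, and merge two classes $\cC$, $\cC'$ whenever
\begin{equation}\label{rule}
 {\rm dist}(\cC,\cC')\le \min\{|\cC|,\,|\cC'|\}.
\end{equation}
If every possible merger is eventually performed, the limiting partition does not depend on the order of the mergers. Its classes are called {\it clusters}. Let $\cC(0)$ be the cluster of the origin (empty if $0\notin\omega$), and put
$$
 \theta_n(p):=\P(|\cC(0)|\ge n),\qquad \theta(p):=\P(|\cC(0)|=\infty),\qquad \chi(p):=\E\,|\cC(0)| .
$$
These functions are non-decreasing in $p$. Let $p_c:=\inf\{p:\theta(p)>0\}$.

Cumulative merging was introduced by M\'enard and Singh~\cite{MS}, on general weighted graphs, to prove that the contact process has a subcritical phase on some graphs with unbounded degrees. Castellano and Pastor-Satorras~\cite{CPS} use a variant to describe epidemics on scale-free networks. The rule \eqref{rule} is the Bernoulli model of \cite{MS} on $\z$ with expansion exponent $1$, for which it is proved in \cite[Section 3]{MS} that
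$$
 \tfrac12\le p_c<1 .
$$
We are not aware of any published result on the behavior of this model at or near $p_c$. We start with the critical point.

\begin{theorem}\label{t:crit}
There exist constants $c,C>0$ such that
$$
 \frac{c}{(\log n)^{1/2}}\le\theta_n(p_c)\le C\Big(\frac{\log\log n}{\log n}\Big)^{1/2},\qquad n\ge3 .
$$
\end{theorem}

Thus $\theta$ does not jump at $p_c$, in contrast with inverse-square percolation on $\z$ (Aizenman and Newman~\cite{AN}). However, it leaves $0$ faster than any power of $p-p_c$.

\begin{theorem}\label{t:super}
There exist constants $c,C>0$ such that, for all small $\varepsilon>0$,
$$
 \frac{c}{(\log\frac1\varepsilon\,\log\log\frac1\varepsilon)^{1/2}}\le\theta(p_c+\varepsilon)\le\frac{C}{(\log\frac1\varepsilon)^{1/2}} .
$$
\end{theorem}

On the subcritical side we obtain the exact constant.

\begin{theorem}\label{t:sub}
We have
$$
 \log\chi(p_c-\varepsilon)\,\sim\,\frac{1}{2\log2}\,\log\frac1\varepsilon\,\log\log\frac1\varepsilon,\qquad \varepsilon\downarrow0 .
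$$
\end{theorem}

In the usual notation for critical exponents, $\beta=0$ and $\gamma=\delta=\infty$. The divergence of $\chi$ is nevertheless much slower than an essential singularity of Kosterlitz--Thouless type.

The closest earlier work comes from physics. Morningstar, Huse and Imbrie~\cite{MHI} studied a renormalization scheme for many-body localization in which intervals of two types merge. By non-rigorous approximations, they obtained a quadratic recursion between distant scales, and a length diverging like $\varepsilon^{-\log_2\log_2(1/\varepsilon)}$. The mechanism behind our results is the one they describe. Their merging rule is different, and their order parameter decays at criticality like $1/\log n$ rather than $(\log n)^{-1/2}$.

We have not been able to remove the iterated logarithms separating the bounds in Theorems \ref{t:crit} and \ref{t:super}. We expect the upper bounds to give the correct order.

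\begin{conjecture}\label{conj}
As $n\to\infty$ and $\varepsilon\downarrow0$,
$$
 \theta_n(p_c)\sim\frac14\Big(\frac{\log\log n}{\log n}\Big)^{1/2},\qquad \theta(p_c+\varepsilon)\sim\Big(8\log_2\frac1\varepsilon\Big)^{-1/2}.
$$
\end{conjecture}

The paper is arranged as follows:

$\bullet$ Section \ref{s:blocks}: Exact relations, a finite-size criterion, and the main estimates;

$\bullet$ Section \ref{s:crit}: Proof of Theorem \ref{t:crit};

$\bullet$ Section \ref{s:near}: Proof of Theorems \ref{t:super} and \ref{t:sub};

$\bullet$ Section \ref{s:conj}: Heuristics for Conjecture \ref{conj};

$\bullet$ Sections \ref{s:dilute} and \ref{s:deriv}: Proofs of the four propositions stated in Sections \ref{s:blocks} and \ref{s:near}.

\medskip
The letters $c,C$ stand for positive constants which may change from line to line, and $\sum^*$ is a sum over powers of $2$. The {\it density} of a family of objects is the mean number of them per site of $\z$.

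\section{Blocks, gaps and their evolution}\label{s:blocks}

\subsection{Blocks and gaps}

Clusters are defined for any $S\subset\z$, and they increase with $S$. The {\it span} $\max\cC-\min\cC$ of a cluster of size $n$ is at most $n\log n$, see \cite[Section 2]{MS}. Its consecutive points are at distance at most $n/2$. Hence any other cluster with a point between $\min\cC$ and $\max\cC$ is smaller than $\cC$, and lies between two consecutive points of $\cC$.

Let $A_n(S)$ be the union of the clusters of $S$ of size at least $n$, and let $A_n:=A_n(\omega)$. To find $A_n(S)$, it suffices to perform those mergers in which one class has fewer than $n$ points. We call this {\it $n$-merging}. Indeed, once it has ended, further mergers between large classes cannot affect the small ones.

A {\it gap} of a set is the interval between two consecutive points. An {\it $n$-component} is a maximal run of points with gaps of length at most $n$. An interval $(x,y)$ is {\it dead} if each cluster $\cC$ of $\omega\cap(x,y)$ satisfies ${\rm dist}(\cC,\{x,y\})>|\cC|$. Its {\it height} is the largest size of these clusters. The clusters of a dead interval never merge with anything outside it.

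\begin{lemma}\label{l:sieve}
{\rm (i)} $A_{n+1}$ is the union of the $n$-components of $A_n$ with more than $n$ points. The other $n$-components are the clusters of size $n$.

{\rm (ii)} Let $y-x\ge n$. Then $(x,y)$ is a gap of $A_n$ if and only if it is dead with height less than $n$, $x\in A_n(\omega\cap(-\infty,x])$, and $y\in A_n(\omega\cap[y,\infty))$.
\end{lemma}

\noindent{\it Proof.} (i) By \eqref{rule}, an $n$-component of $A_n$ lies in a single cluster. Conversely, the classes produced by $(n+1)$-merging have gaps of length at most $n$, so each class with at least $n$ points lies in one $n$-component.

(ii) Let $(x,y)$ be a gap of $A_n$, and perform $n$-merging. No large class crosses the gap, and no small class has points on both sides of $x$ or of $y$. So the three regions are merged separately, which gives the conditions. Conversely, under these conditions, $n$-merging in the three regions leaves no further $n$-merger available.\qed

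\medskip
By (i) and induction, the event $\{0\in A_n\}$ depends only on $\omega\cap[-n^3,n^3]$.

Call the $n$-components of $A_n$ the {\it $n$-blocks}. For $M\ge n-1$, let $\mu_n(M)$ be the density of the gaps of $A_n$ longer than $M$. Put
$$
 \lambda_n:=\mu_n(n),\qquad W_n:=\frac{\theta_n}{\lambda_n},\qquad q_n:=\frac{n}{W_n},\qquad u_n:=\frac{q_n}{\theta_n}=\frac{n\lambda_n}{\theta_n^2}.
$$
Thus $\lambda_n$ is the density of $n$-blocks, and $W_n\ge n$ is their mean size.

We pass from stage $n$ to stage $n+1$ by two operations: deleting the blocks whose size is at most a threshold, and joining the blocks whose distance is at most a threshold. As in Fisher's decimation~\cite{F}, both preserve the property that blocks and separating gaps form two independent i.i.d.\ sequences.

They also preserve a property of the block size $w$, known as NBUE in reliability theory~\cite{BP}:
\begin{equation}\label{nbue}
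 \E(w-x\,|\,w>x)\le W:=\E\, w,\qquad x\ge0 .
\end{equation}
Indeed, deletion increases the mean and does not change the conditional laws beyond the threshold. Joining replaces $w$ by a geometric sum of mean $W/\pi$, say, whose residual means are at most $W+(1-\pi)W/\pi$. For $n=1$, $w$ is geometric. So \eqref{nbue} holds at all stages, $W_n$ is non-decreasing, and $\lambda_n$ is non-increasing. From \eqref{nbue} we get $W\le x+W\,\P(w>x)$ and a differential inequality for $\E(w-x)^+$, which give
\begin{equation}\label{nbue2}
 \P(w\le x)\le x/W,\qquad \E(w-x)^+\le We^{-x/W}.
\end{equation}

\subsection{Exploring a cluster}

Let $D$ be the first $d\ge1$ such that $\omega\cap(0,d]$ has a cluster $\cC$ with $\min\cC\le|\cC|$. Put $G:=\min\cC$ and $J:=|\cC|$, with $G=\infty$ if there is no such $d$. We call $(G,J,D)$ the {\it step} read to the right of $0$. The other clusters of $\omega\cap(0,D]$ lie in $(0,G)$ or in gaps of $\cC$. Therefore $G=g$ if and only if $(0,g)$ is dead and $g\in A_g(\omega\cap[g,\infty))$. In that case, $D$ is the first $d$ for which the cluster of $g$ in $\omega\cap[g,d]$ has at least $g$ points.

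\begin{lemma}\label{l:explore}
Let $x\le y$ belong to the same cluster $\cC$ of $\omega\cap[x,y]$, of size $w$. Let $(G,J,D)$ and $(G',J',D')$ be the steps read to the right of $y$ and to the left of $x$.

If $G\le w$, then $y+D$ is the first $z>y$ in the cluster of $x$ in $\omega\cap[x,z]$, and this cluster has size $w+J$. If $G>w$, then $\cC$ is a cluster of $\omega\cap[x,\infty)$. Finally, $\cC$ is a cluster of $\omega$ if and only if $G,G'>w$.
\end{lemma}

\noindent{\it Proof.} The gaps of $\cC$ are dead and play no role. Before $y+D$, every cluster to the right of $y$ is farther from $y$ than its size. At $y+D$, the new cluster merges with $\cC$ if and only if $G\le w$, and all other clusters lie in dead intervals. If $G>w$, every cluster $\cC'$ of $\omega\cap(y,\infty)$ is at distance more than $\min\{|\cC'|,w\}$ from $y$. If also $G'>w$, then $(w+1)$-merging can be done separately in the three regions.\qed

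\medskip
Hence, given $0\in\omega$, the size and span of the cluster of $0$ in $\omega\cap[0,\infty)$ are found by an {\it exploration}: start from $(1,0)$, add i.i.d.\ increments $(J,D)$, and stop at the first step whose $G$ exceeds the current size.

Let $\kappa_n$ be the probability that the size reaches $[n,\infty)$. Conditionally on this, let $(S_n,\Lambda_n)$ be the size and span when it does. Let $Z_n$ be the probability that the size visits $n$, and let $L_n$ be the span conditionally on this visit. Given $G=g$, the pair $(J,D-g)$ has the law of $(S_g,\Lambda_g)$. Put
$$
 \beta_n:=\P(G>n),\qquad a_n:=1-\frac{\kappa_{n+1}}{\kappa_n}=\frac{Z_n\beta_n}{\kappa_n},\qquad \zeta_n:=\frac{Z_n}{p\kappa_n^2},\qquad h_n:=\frac{\theta_n}{p\kappa_n},
$$
and let $\rho_n$ be the density of clusters of size $n$. Lemmas \ref{l:sieve} and \ref{l:explore} give
$$
 \lambda_n=p\kappa_n\beta_n,\qquad a_n=\zeta_n\lambda_n,\qquad \rho_n=pZ_n\beta_n^2=a_n\lambda_n,\qquad \theta_n-\theta_{n+1}=n\rho_n,\qquad n\beta_n=q_nh_n .
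$$
An $n$-block is an exploration conditioned to reach $n$ and then stopped at the first step with $G>n$. So \eqref{nbue2} yields
\begin{equation}\label{kappa}
 \kappa_{x+1}\ge\kappa_n\,(1-x/W_n),\qquad x\ge n .
\end{equation}

Let $\Gamma_n$ and $\Gamma_n'$ be the lengths of typical gaps longer than $n$ of $A_n$ and of $A_{n+1}$, respectively. These gaps have densities $\lambda_n$ and $(1-a_n)\lambda_n$. We take $\Gamma_n$, $\Gamma_n'$, $L_n$ independent, and put $V_n:=\lambda_n\E(\Gamma_n^2+\Gamma_n'^2)$.

A dead interval of height $m\ge1$ splits at its leftmost cluster of size $m$ into three pieces: a left {\it flank}, the span of that cluster, and a right flank. The flanks are dead and longer than $m$, with heights $<m$ and $\le m$ respectively. Conversely, any three such pieces fit together. By Lemma \ref{l:sieve}~(ii), the outside of a gap of $A_N$ of length at least $N$ contributes a factor $\kappa_N^2$ to its density. We obtain the exact recursion
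\begin{equation}\label{rec}
 \mu_N(M)=\frac{\kappa_N^2}{\kappa_n^2}\,\mu_n(M)+\sum_{m=n}^{N-1}\frac{\kappa_N^2}{\kappa_m\kappa_{m+1}}\,\rho_m\,\P(\Gamma_m+L_m+\Gamma_m'>M),
\end{equation}
for $n\le N\le M+1$. The coefficient of $\rho_m$ is at most $1-a_m$.

\subsection{A finite-size criterion}

\begin{lemma}\label{l:crit}
There exists $K_0$ such that if $N\mu_n(N)>K_0\theta_n$ for some $N\ge n$, then $\chi(p)\le2N$ and $p<p_c$.
\end{lemma}

\noindent{\it Proof.} Choose an integer $K_0$ such that $K:=4K_0$ satisfies $2e^{-K_0/2}\le K^{-2}$. Let $N_i:=K^iN$ and $B_0:=A_n$. Let $B_{i+1}$ be the union of the $N_i$-components of $B_i$ with more than $N_i$ points. By Lemma \ref{l:sieve}, $A_{N_i+1}\subset B_{i+1}$.

The size $w$ of an $N_i$-component of $B_i$ satisfies \eqref{nbue}. We claim that $\E\,w\le N_i/K_0$, which holds for $i=0$. If it holds for $i$, then by \eqref{nbue2},
$$
 \E(w;\,w>N_i)\le2\,\E(w-N_i/2)^+\le K^{-2}\,\E\,w .
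$$
So a fraction at most $K^{-2}$ of the points, and of the components, survive. The survivors have mean size at most $2N_i$. A new gap exceeds $KN_i$ with probability at least $(1-K^{-2})^K\ge\frac12$. The next mean is therefore at most $4N_i=N_{i+1}/K_0$, proving the claim.

It follows that $\theta_{N_i+1}\le K^{-2(i+1)}$, hence $\chi=\sum_m\theta_m\le2N$. The hypothesis involves only polynomials in $p$, so it also holds for slightly larger $p$. Thus $p<p_c$.\qed

\begin{lemma}\label{l:q}
At $p=p_c$, we have $q_n\to0$.
\end{lemma}

\noindent{\it Proof.} By Lemma \ref{l:crit}, $\mu_n(N)\le K_0\theta_n/N$ for all $N\ge n$. We first show that $\theta_n>1/(4n)$ for large $n$. The probability that $A_n\cap[1,M]=\emptyset$ equals $\sum_{N\ge M}\mu_n(N)$. If $\theta_n\le1/(4n)$, it is at least $\frac12$ for $M=\lfloor1/(2\theta_n)\rfloor\ge n$. By locality, it is at most $e^{-2}$ for $M=3n^3\lceil2/\theta_n\rceil$. Subtracting gives $\frac13\le C\theta_n\log n$, which is impossible for large $n$.

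Suppose now that $q_n\ge\delta>0$ for infinitely many $n$, and take such an $n$ large. Let $m\le n$ be the first index with $W_m>n/8$. By \eqref{nbue}, $\E\,S_m\le m-1+W_{m-1}\le n/4$.

Let $X$ be the sum of the $J$'s preceding the first step with $G>n$. Then $\E X\le W_n\le n/\delta$. Restarting when the sum exceeds $x$ shows that $\P(X>ix)\ge\P(X>x)^i$ (see Brown~\cite{B}). Therefore $\P(X\le x)\ge x/(x+\E X)$, and $\P(X\le n/2)\ge\delta/3$. If $S_m\le n/2$ and $X\le n/2$, the exploration does not reach $n+1$. Thus $\kappa_{n+1}\le(1-\delta/6)\kappa_m$.

Let $k:=\max\{m,\lceil\delta n/100\rceil\}$. By \eqref{kappa}, $\kappa_k\ge(1-\delta/12)\kappa_m$, so $\kappa_{n+1}\le(1-\delta/12)\kappa_k$. Since $\rho_i\ge p\beta_n(\kappa_i-\kappa_{i+1})$ for $i\le n$,
\begin{equation}\label{many}
 \sum_{i=k}^n\frac{\kappa_{n+1}^2}{\kappa_i\kappa_{i+1}}\,\rho_i\ge p\beta_n\kappa_{n+1}\Big(1-\frac{\kappa_{n+1}}{\kappa_k}\Big)\ge\frac{\delta^2\,\theta_{n+1}}{24\,n}.
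\end{equation}
In the last step we used $p\beta_n\kappa_{n+1}=(1-a_n)\lambda_n$ and $\theta_{n+1}\le(1-a_n)\lambda_n(n+W_n)$. In particular $\theta_k-\theta_{n+1}\ge c\,\theta_{n+1}$ for infinitely many $n$, so that $\theta(p_c)=0$.

Let $K:=\lceil48K_0/\delta^2\rceil$, and fix $r$ with $\theta_r<\delta/(200K)$. A cluster of size at least $k$ and span at most $Kn$ puts $\delta n/100$ points of $A_r$ in an interval of length $Kn$. Since $A_r$ has a finite range of dependence, such clusters have density at most $e^{-cn}$. By \eqref{rec} and \eqref{many},
$$
 Kn\,\mu_{n+1}(Kn)\ge2K_0\theta_{n+1}-Kne^{-cn}>K_0\theta_{n+1},
$$
which contradicts Lemma \ref{l:crit}.\qed

\subsection{Dilute scales}

Fix a small $\eta>0$, an integer $n_0$ such that $q_n(p_c)<\eta$ for $n\ge n_0$, and an open interval $\cI\ni p_c$ with closure in $(0,1)$. For $p\in\cI$, we say that $n$ is {\it dilute} if $q_m(p)<\eta$ for $n_0\le m\le n$. From now on, constants are uniform in $p\in\cI$ and in dilute $n$.

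We shall decrease $\eta$ finitely many times. Each time, we increase $n_0$ and shrink $\cI$ so that the new notion of dilute implies the old one. Constants already obtained are then unaffected. Since $q_{Kn}\le Kq_n$, this also allows us to use any estimate up to a fixed multiple of a dilute scale.

Let $r_n(v)$ be the probability that the walk with i.i.d.\ increments $J$, started at $0$ and killed at the first step with $G>n$, visits $v$. The next two propositions bound, from above and from below, the number and the span of the clusters of size about $n$. They are proved in Section \ref{s:dilute}.

\begin{proposition}\label{p:up}
For dilute $n$, the following hold.

{\rm (i)} $\sum_{m=n}^{2n}a_m\le Cq_n$ and $\theta_n-\theta_{2n}\le Cq_n^2\theta_n$. Moreover, $\kappa_m/\kappa_n$ and $\theta_m/\theta_n$ are at most $C(n/m)^{1/100}$ for $m\le n$.

{\rm (ii)} $\sum_{m=n}^{2n}\zeta_m\le Cn/\theta_n$ and $\sum_{m=n}^{2n}\zeta_m\E L_m^2\le C(n/\theta_n)^3$.

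{\rm (iii)} $V_n\le Cn\theta_n\sum^*_{k\le n}u_k^2\,(k/n)^{1/2}$.

{\rm (iv)} $\sum_{v\le n}r_n(v)^2\le Cn/h_n^2$. The sum of $\zeta_m$ over any $\ell$ consecutive integers in $[n,2n]$ is at most $C(\ell n)^{1/2}/\theta_n$.
\end{proposition}

\begin{proposition}\label{p:low}
There exists $c_0>0$ such that, for large dilute $n$,
$$
 \sum_{c_0n\le m\le n}\rho_m\,\P(L_m>c_0n/\theta_n)\ge c_0\,q_n^2\,\theta_n/n .
$$
\end{proposition}

\section{Proof of Theorem \ref{t:crit}}\label{s:crit}

A cluster of size $n$ has span about $n/\theta_n$, so its deletion creates a gap of that length. The outcome is that $u_{n/\theta_n}$ is roughly $u_n^2$. The next two lemmas show that, at $p_c$, this sequence can be neither large nor small.

\begin{lemma}\label{l:large}
There exist $K_1$ and $\theta_*>0$ such that if $n$ is large and dilute, $\theta_n\le\theta_*$ and $u_n\ge K_1$, then $p<p_c$ and $\log\chi(p)\le\log n+C(\log\theta_n)^2$.
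\end{lemma}

\noindent{\it Proof.} Write $\hat m:=\lfloor c_0m/\theta_m\rfloor$. For dilute $m\ge n$, Proposition \ref{p:low} and \eqref{rec} give
\begin{equation}\label{create}
 \hat m\,\mu_{m+1}(\hat m)\ge c\,q_m^2 .
\end{equation}
Let $\sigma$ be the first $m\ge n$ with $c\,q_m^2>K_0\theta_m$. For $n\le m<\sigma$ we have $q_m\le C\theta_m^{1/2}$. So all $m\le\sigma$ are dilute if $\theta_*$ is small. If $\sigma<\infty$, Lemma \ref{l:crit} gives $p<p_c$ and $\chi\le2\sigma/\theta_\sigma$.

It remains to bound $\sigma$. For $n\le m\le\sigma$, there are at most $C\log(1/\theta_m)$ dyadic scales between $m$ and $\min\{\hat m,\sigma\}$. By Proposition \ref{p:up}~(i), $\kappa$ and $\theta$ change by bounded factors over this range. If $\hat m\le\sigma$, then \eqref{rec} and \eqref{create} yield $u_{\hat m}\ge c_1u_m^2$.

Take $K_1:=2/c_1$, $m_0:=n$ and $m_{i+1}:=\hat m_i$. As long as $m_i\le\sigma$, we have $c_1u_{m_i}\ge2^{2^i}$ and $\theta_{m_i}\ge c^i\theta_n$. Since $u_m\le1/\theta_m$, this forces $i\le C\log\log(1/\theta_n)$. Hence $\log(\sigma/\theta_\sigma)\le\log n+C(\log\theta_n)^2$.\qed

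\medskip
The sequence $u_n(p_c)$ is bounded: by Lemma \ref{l:large} if $\theta(p_c)=0$, and by Lemma \ref{l:q} otherwise. Fix $K>K_1+\sup_nu_n(p_c)$, and put
$$
 \bar u_N:=\max_{k<N}\ u_k\min\{1,\,k/(N\theta_N)\}^{1/8}.
$$

\begin{lemma}\label{l:small}
There exists $\delta>0$ such that if $N$ is large and dilute, $u_k<K$ for $k<N$, and $\bar u_N<\delta$, then $p>p_c$ and $\theta(p)\ge c\,\theta_N(p)$.
\end{lemma}

\noindent{\it Proof.} Let $m$ be large with $m-1$ dilute and $u_k<K$ for $k<m$. Put $n:=\lceil m\theta_m\rceil$. For $n/2\le k<m$, Proposition \ref{p:up}~(i) gives $q_k\le K\theta_k\le C\theta_m^{1/2}$. Summing over the dyadic scales in this range improves the last bound to $\theta_k\le C\theta_m$. By \eqref{rec},
$$
 \lambda_m\le\frac{V_n}{m^2}+\sum_{i=n}^{m-1}\rho_i\le\frac{V_n}{m^2}+C\dsum_{n/2<k<m}\frac{u_k^2\theta_k^3}{k}.
$$
In view of Proposition \ref{p:up}~(iii), this yields
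\begin{equation}\label{quad}
 u_m\le C\dsum_{k<m}u_k^2\,\min\Big\{\frac{k}{m\theta_m},\,\frac{m\theta_m}{k}\Big\}^{1/2}\le C\,\bar u_m^2 .
\end{equation}

Take $\delta<\eta$ small. We show by induction that $u_m\le\delta$, and hence that $m$ is dilute, for all $m\ge N$. Indeed, $m\theta_m\ge c(m/N)^{0.99}N\theta_N$, so $\bar u_m\le C\delta$, and \eqref{quad} gives $u_m\le C\delta^2\le\delta$.

Now sum the first inequality of \eqref{quad} over dyadic $m\in[N,M]$. As $m\theta_m$ grows geometrically, the total coefficient of $u_k^2$ is at most $C\min\{1,k/(N\theta_N)\}^{1/2}$. Thus
$$
 \dsum_{N\le m\le M}u_m\le C\delta\dsum_{N\le k\le M}u_k+C\log(2/\theta_N).
$$
It follows that $\sum^*_{m\ge N}q_m^2\le C\theta_N^2\log(2/\theta_N)\le C$, and $\theta(p)\ge c\,\theta_N$ by Proposition \ref{p:up}~(i). The hypotheses also hold for slightly smaller $p$, so $p>p_c$.\qed

\medskip
\noindent{\it Proof of Theorem \ref{t:crit}.} By Lemma \ref{l:small}, there is $n_1$ such that $\bar u_n(p_c)\ge\delta$ for $n\ge n_1$. If $\theta(p_c)$ were positive, Lemma \ref{l:q} would give $\bar u_n(p_c)\to0$. So $\theta(p_c)=0$. Define
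$$
 \tau(p):=\inf\{n:\ u_n\ge K,\ \hbox{ or }\ n\ge n_1\hbox{ and }\bar u_n<\delta/2\}.
$$
Then $\tau(p_c)=\infty$, and $\tau(p)\to\infty$ as $p\to p_c$ by continuity. For $n<\tau(p)$ we have $q_n<K\theta_n$. After shrinking $\cI$, all $n\le\tau(p)$ are therefore dilute, with $u_n\le C$. We prove that
\begin{equation}\label{window}
 \frac{c}{\log n}\le\theta_n(p)^2\le C\,\frac{\log\log n}{\log n},\qquad p\in\cI,\quad 3\le n\le\tau(p).
\end{equation}
By Proposition \ref{p:up}~(i), $\theta_{2n}^{-2}-\theta_n^{-2}\le Cu_n^2\le C$, which gives the lower bound.

Let $N<\tau(p)$ be large. Since $\bar u_N\ge\delta/2$ and $u_k<K$ for $k<N$,
\begin{equation}\label{peak}
 \hbox{there exists $k\in[cN\theta_N,\,N)$ such that $u_k\ge\delta/2$.}
\end{equation}
Proposition \ref{p:low} gives $\theta_{\lceil c_0k\rceil}-\theta_{k+1}\ge c\,\theta_k^3$. So $\theta_n^{-2}$ increases by at least $c$ when $n$ goes from $N/\log N$ to $N$. There are at least $c\log n/\log\log n$ disjoint ranges of this form below $n$. This proves \eqref{window}, and the theorem is the case $p=p_c$.\qed

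\section{Proof of Theorems \ref{t:super} and \ref{t:sub}}\label{s:near}

Put $t_n:=\log(n+20)$ and $\Phi(n):=2t_n/\log t_n$. By \eqref{window}, $\Phi(n)$ is asymptotically the number of iterations of $m\mapsto m/\theta_m$ needed to reach $n$. The next two propositions say that each iteration doubles the sensitivity to $p$. They are proved in Section \ref{s:deriv}. A prime on $\theta_n$ or $\lambda_n$ denotes the derivative in $p$.

\begin{proposition}\label{p:dup}
Let $b>2$. There exists $C$ such that $\theta_n'+n|\lambda_n'|\le Cb^{\Phi(n)}$ for $p\in\cI$ and $n\le\tau(p)$.
\end{proposition}

\begin{proposition}\label{p:dlow}
Let $1<b<2$. There exists $c>0$ such that $\sum_{n\le N}\theta_n'/n\ge c\,b^{\Phi(N)}$ for $p\in\cI$ and $N<\tau(p)$.
\end{proposition}

\noindent{\it Proof of Theorems \ref{t:super} and \ref{t:sub}.} Let $p=p_c\pm\varepsilon$ with $\varepsilon$ small, and fix $0<\gamma<1$. Let $N_1<N_2$ be the integer parts of
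$$
 \exp\Big(\frac{1\mp\gamma}{2\log2}\,\log\frac1\varepsilon\,\log\log\frac1\varepsilon\Big).
$$
Then $\Phi(N_1)\sim(1-\gamma)\log_2\frac1\varepsilon$ and $\Phi(N_2)\sim(1+\gamma)\log_2\frac1\varepsilon$.

We first show, by induction on $n\le N_1$, that $\tau>n$ on the segment joining $p_c$ to $p$. Suppose that $\tau\ge n$ there. By Proposition \ref{p:dup} and \eqref{window}, for $k\le n$, both $u_k$ and $\log\theta_k$ vary on the segment by at most $C\varepsilon\,b^{\Phi(N_1)}(\log N_1)^2$. This tends to $0$ if $b$ is close to $2$. So $u_n$ and $\bar u_n$ are within $o(1)$ of their values at $p_c$, and $\tau>n$. By \eqref{window}, we obtain
$$
 \theta(p)\le\theta_{N_1}(p)\le C\Big(\log\frac1\varepsilon\Big)^{-1/2},\qquad \chi(p)\ge N_1\theta_{N_1}(p)=N_1^{1-o(1)} .
$$

Next, some $\tilde p$ in the segment has $\tau(\tilde p)\le N_2$. Otherwise, integrating Proposition \ref{p:dlow} would give $c\,\varepsilon\,b^{\Phi(N_2)}\le1+\log N_2$, which is false for $b$ close to $2$. At $n=\tau(\tilde p)$, either Lemma \ref{l:large} or Lemma \ref{l:small} applies. If $p>p_c$ it must be the latter, and
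$$
 \theta(p)\ge\theta(\tilde p)\ge c\,\theta_n(\tilde p)\ge c\,(\log N_2)^{-1/2}.
$$
If $p<p_c$ it must be the former, and $\chi(p)\le\chi(\tilde p)\le N_2^{1+o(1)}$. Theorem \ref{t:super} follows with $\gamma=\frac12$, and Theorem \ref{t:sub} by letting $\gamma\downarrow0$.\qed

\section{About Conjecture \ref{conj}}\label{s:conj}

This section is heuristic and is not used elsewhere. One expects $\rho_n\approx\lambda_n^2/\theta_n$ and $L_n\approx n/\theta_n$. Then \eqref{rec} becomes $\lambda_{n/\theta_n}\approx\theta_n^{-1}\sum_{m\ge n}\lambda_m^2$. This relation maps the profile $u=Aye^{-y}$, with $y$ proportional to $n$, to a profile of the same form with $A$ replaced by $A^2/4$. So $A=4$ is critical, and each iteration increases $\theta_n^{-2}$ by $2\int u^2\,dy/y=8$. If the critical trajectory consists of a single such bump per iteration, then $\theta_n^{-2}\sim8\Phi(n)$, which gives the conjecture. We cannot exclude that several bumps are critical at the same value of $p$. This accounts for the loss in \eqref{window}.

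\section{Proofs of Propositions \ref{p:up} and \ref{p:low}}\label{s:dilute}

All upper bounds below are trivial for bounded $n$. Put $j_n:=\E(J;\,G\le n)$ and $d_n:=\E(D;\,G\le n)$. The mean size of an $n$-block, and the mean distance between the left ends of successive $n$-blocks, are
\begin{equation}\label{wald}
 W_n=\E\,S_n+\frac{j_n}{\beta_n},\qquad \frac1{\lambda_n}=\E\,\Lambda_n+\frac{d_n}{\beta_n}+\E\,\Gamma_n .
\end{equation}
In particular, $j_n\le h_n$ and $d_n\le h_n/\theta_n$.

\subsection{Proof of Proposition \ref{p:up}}

The first bound in (i) follows from \eqref{kappa}, and the second from $\theta_n-\theta_{2n}\le2n\lambda_n\sum_{m=n}^{2n}a_m$. The rest of (i) follows by iteration, for small $\eta$.

For $n\le m\le2n$, a cluster of size $m$ has no gap longer than $n$. So an $n$-block has size $m$ with probability $Z_m\beta_n/\kappa_n$. By \eqref{nbue2}, $\sum_{m=n}^{2n}Z_m\le2np\kappa_n^2/\theta_n$. This gives the first bound in (ii).

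\medskip
\noindent{\it First moments.} Summing the increments of the exploration, and using (i) and the bound just proved, we get
$$
 \kappa_n\E\,S_n\le1+\sum_{m<n}Z_mj_m\le1+\sum_{m<n}\kappa_m\theta_m\zeta_m\le C\kappa_nn .
$$
In the same way, $\E\,\Lambda_n\le Cn/\theta_n$. By \eqref{wald}, $j_n\ge(1-Cq_n)h_n$, so $ch_n\le j_n\le h_n$ for small $\eta$.

Let $U_n:=\sum_{v\le n}r_n(v)$, and choose a constant $K'$ with $\P(S_n\le K'n)\ge\frac12$. Then $\frac12\kappa_nU_n\le\sum_{m=n}^{(K'+1)n}Z_m$, so that
$$
 U_n\le Cn/h_n .
$$
Since $g\beta_g=q_gh_g\le Cq_gh_n$ for $g\le n$, we also have, for large $n$,
\begin{equation}\label{G2}
 \E(G^2;\,G\le n)\le\sum_{g<n}(2g+1)\beta_g\le C\eta\,nh_n .
\end{equation}

\noindent{\it Second moments.} We show by induction that $\|\Lambda_n\|_2\le An/\theta_n$ for a constant $A\ge1$. Assume this below $n$. Then \eqref{G2} gives $\E(D^2;\,G<n)\le CA^2\eta\,nh_n/\theta_n^2$. Let $k:=\lceil n/2\rceil$, and let $Y$ be the span added by the steps taken from sizes in $[k,n)$. Given any past, at most $U_n$ further visits to this range are expected. Hence
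$$
 \E\,Y^2\le U_n\,\E(D^2;\,G<n)+2(U_nd_n)^2\le C(A^2\eta+1)\,n^2/\theta_n^2 .
$$
Therefore $\|\Lambda_n\|_2\le(\kappa_k/\kappa_n)^{1/2}(Ak/\theta_k+\|Y\|_2)\le An/\theta_n$, if $\eta$ is small and $A$ is large. The same argument gives $\|S_n\|_2\le Cn$. Consequently, for large $n$,
\begin{equation}\label{JD2}
 \E(J^2;\,G\le n)\le C\eta\,nh_n,\qquad \E(D^2;\,G\le n)\le C\eta\,nh_n/\theta_n^2 .
\end{equation}
Expanding in the same way the squared span at each visit to $[n,2n]$, we get
$$
 \sum_{m=n}^{2n}Z_m\E L_m^2\le C\kappa_nU_{2n}\big[\E\,\Lambda_n^2+U_{2n}\E(D^2;\,G\le2n)+(U_{2n}d_{2n})^2\big]\le C\kappa_n^2(n/\theta_n)^3 .
$$
This completes the proof of (ii).

\medskip
\noindent{\it Gaps.} The variable $\Gamma_n'$ is distributed as $\Gamma_n$ with probability $1-a_n$, and as $\Gamma_n+L_n+\Gamma_n'$ with probability $a_n$. All these variables have exponential tails. Thus
$$
 \lambda_{n+1}\E\,\Gamma_{n+1}^2\le\lambda_n\E\,\Gamma_n'^2\le(1+Ca_n)\,\lambda_n\E\,\Gamma_n^2+C\rho_n\E L_n^2 .
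$$
By (ii), $\sum_{m=k}^{2k}\rho_m\E L_m^2\le Cu_k^2\,k\theta_k$. By (i), $\prod_{m=k}^n(1+Ca_m)\le C(n/k)^{1/100}$ for small $\eta$. Iterating gives (iii). The initial term is absorbed by $k=1$, since $u_1=(1-p)/p$.

\medskip
\noindent{\it The local bound.} We use Fourier analysis of the renewal sequence, as in Garsia and Lamperti~\cite{GL}. Let $\varphi(z):=\E(z^J;\,G\le n)$ for $|z|=e^{-1/n}$, and let $x:=\min\{n,\lceil1/|1-z|\rceil\}$. If $x$ is large, \eqref{JD2} gives
$$
 |1-\varphi(z)-(1-z)j_x|\le|1-z|^2\,\E(J^2;\,G\le x)+2\beta_x\le C\eta\,|1-z|\,h_x .
$$
So $|1-\varphi(z)|\ge c\,|1-z|\,h_x$ for small $\eta$. This also holds for bounded $x$, because $\P(G=J=1)=p$ implies ${\rm Re}(1-\varphi(z))\ge p\,|1-z|^2/2$. Since $h_x\ge c\,h_n(x/n)^{1/100}$, Parseval's identity yields
$$
 \sum_vr_n(v)^2e^{-2v/n}\le\frac{C}{h_n^2}\int_{-\pi}^{\pi}\frac{(1+n|y|)^{1/50}}{(n^{-1}+|y|)^2}\,dy\le\frac{Cn}{h_n^2}.
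$$
Finally, the sum of $Z_m$ over $\ell$ consecutive integers in $[n,2n]$ is at most $\kappa_n\sum_{v<\ell}r_{2n}(v)$. The Cauchy--Schwarz inequality completes the proof of (iv).\qed

\subsection{Proof of Proposition \ref{p:low}}

We have $\lambda_n\E\,\Lambda_n\le Cq_n$. By Proposition \ref{p:up}~(iii), $(\lambda_n\E\,\Gamma_n)^2\le\lambda_nV_n\le Cq_n$. So \eqref{wald} gives $d_n\ge h_n/(2\theta_n)$ for large $n$ and small $\eta$.

Let $k:=\lfloor cn\rfloor$, with $c$ so small that $\P(S_k\le n/2)\ge\frac12$. Let $\ell:=\lfloor n/(100h_k)\rfloor$, which is large since $h_k\le Cn^{1/100}$. Consider the $2\ell$ steps which follow the time when the exploration reaches $k$, and fix $i\in(\ell,2\ell]$. We ask that the first $i-1$ of them have $G\le k$, that their $J$'s add up to at most $n/2$, and that the first $\ell$ of their $D$'s add up to at least $\ell d_k/2$. By the inequalities of Markov and Chebyshev and by \eqref{JD2}, this fails with probability at most
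$$
 2\ell\beta_k+\frac{4\ell j_k}{n}+\frac{4\,\E(D^2;\,G\le k)}{\ell d_k^2}\le\frac1{25}+C\eta\le\frac12 .
$$
If moreover $S_k\le n/2$ and the $i$-th step has $G>n$, then the exploration stops at a size in $[k,n]$, with span greater than $cn/\theta_n$. These events are disjoint for different $i$. Hence
$$
 \sum_{m=k}^nZ_m\beta_m\,\P(L_m>cn/\theta_n)\ge\tfrac14\,\kappa_k\,\ell\beta_n\ge c\,\kappa_nq_n .
$$
Multiplying by $p\beta_n\le p\beta_m$ gives the proposition, since $\lambda_nq_n=q_n^2\theta_n/n$.\qed

\section{Proofs of Propositions \ref{p:dup} and \ref{p:dlow}}\label{s:deriv}

\subsection{The scales which contribute}

Throughout this section, $p\in\cI$, $N\le\tau(p)$ and $t:=t_N$. At scale $k$, we write $X\lesssim Y$ for $X\le C(\log t_k)^C\,Y$. By \eqref{window} and Proposition \ref{p:up}, for $k\le\tau(p)$,
\begin{gather*}
 \lambda_k\lesssim\frac1{kt_k},\qquad V_k\lesssim kt_k^{-1/2},\qquad \sum_{m=k}^{2k}a_m\lesssim t_k^{-1/2},\\
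 \sum_{m=k}^{2k}\zeta_m\lesssim kt_k^{1/2},\qquad \sum_{m=k}^{2k}\zeta_m\E L_m^2\lesssim k^3t_k^{3/2}.
\end{gather*}
For $b>1$ and fixed $a$, we have $\sum^*_{k\le N}b^{\Phi(k)}t_k^a\lesssim b^{\Phi(N)}t^a$ and $\Phi(N)-\Phi(Nt^{-a})\to2a$.

Fix $\alpha\in(0,\frac1{100})$, to be chosen in terms of $b$. Let $\cJ$ be the set of integers in $[Nt^{-1/2-\alpha},Nt^{-1/2+\alpha}]$, and put
\begin{gather*}
 N^\pm:=N\pm\lceil Nt^{-4\alpha}\rceil,\qquad R(M):=\sum_{m\in\cJ}\rho_m\P(L_m>M),\\
 s_N:=\frac{t^{-1-\alpha/2}}{N},\qquad e_N:=\lambda_{N^-}-\lambda_{N^+}+s_N .
\end{gather*}
The quantity $e_N$ is the error that we tolerate when comparing with $\lambda_N$.

\begin{lemma}\label{l:window}
As $N\to\infty$, we have $R(N^-)\le(1+o(1))\lambda_{N^-}$ and $R(N)\ge\lambda_{N^+}-o(s_N)$. Moreover, for $N/2\le M\le N$,
$$
 \sum_{m\in\cJ}a_m(e_m+e_{m+1})\,\P(L_m>M)\le o(1)\,R(M)+o(s_N).
$$
\end{lemma}

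\noindent{\it Proof.} Let $n:=\min\cJ$. Since $\sum_{m=n}^{N}a_m\lesssim t^{-1/2}$, we have $\kappa_N/\kappa_n\to1$. The first assertion follows from \eqref{rec}.

For the second, apply \eqref{rec} to $\lambda_{N^+}$. The first term is at most $V_n/N^2\lesssim t^{-1-\alpha}/N$. The indices $m>\max\cJ$ contribute at most $\sum\rho_m\lesssim t^{-1-\alpha}/N$. For $m\in\cJ$, the cases where a flank exceeds $Nt^{-4\alpha}/2$ contribute at most $Ct^{8\alpha}N^{-2}\sum a_mV_m\lesssim t^{-3/2+9\alpha}/N$. In the remaining cases, $L_m>N$.

For the third, we treat $e_m$, the case of $e_{m+1}$ being identical. Write $\lambda_{m^-}-\lambda_{m^+}$ as a sum of increments $\lambda_i-\lambda_{i+1}$, and exchange the order of summation. For each $i$, the relevant $m\in[k,2k]$ lie in an interval of length at most $Ckt^{-4\alpha}$. So Proposition \ref{p:up}~(iv) gives
$$
 \sum_{m=k}^{2k}\zeta_m\lambda_m(\lambda_{m^-}-\lambda_{m^+})\lesssim\lambda_{\lfloor k/2\rfloor}^2\,kt^{1/2-2\alpha}\lesssim t^{-3/2-2\alpha}/k .
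$$
The sum over dyadic $k\ge n/2$ is $\lesssim t^{-1-\alpha}/N$. Finally, $a_ms_m\le t^{-\alpha/8}\rho_m+t^{\alpha/8}\zeta_ms_m^2$, and by Markov's inequality,
$$
 t^{\alpha/8}\sum_{m\in\cJ}\zeta_ms_m^2\,\P(L_m>M)\lesssim t^{-2-7\alpha/8}\dsum_k\frac{t^{1/2}}{k}\min\Big\{1,\frac{k^2t}{N^2}\Big\}\lesssim\frac{t^{-1-7\alpha/8}}{N}.
$$
This is $o(s_N)$, as required.\qed

\subsection{Proof of Proposition \ref{p:dup}}

A site $x\notin\omega$ is {\it $n$-pivotal} if it lies in a gap of $A_n$ of length at least $n$, and $A_n(\omega\cup\{x\})\ne A_n$. By Lemma \ref{l:sieve}, this means that after adding $x$, the gap is no longer dead with height less than $n$. Let $f_n$ be the density of $n$-pivotal sites. Let $F_n$ be the same density, with each site weighted by the squared length of its gap. Put
$$
 \Theta_n:=\E\big(|A_n(\omega\cup\{0\})\setminus A_n|;\ 0\notin\omega\big),\qquad H_n:=\dsum_{k\le n}\Theta_k .
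$$
After adding $x$, all the new points of $A_n$ belong to the class of $x$ in the $n$-merging, whose gaps are shorter than $n$. So the number of gaps longer than $n$ changes by at most one, and only if $x$ is $n$-pivotal. By Russo's formula,
\begin{equation}\label{russo}
 (1-p)\,\theta_n'=\Theta_n,\qquad (1-p)\,|\lambda_n'|\le f_n .
\end{equation}

Let $\cC$ be a finite cluster, and let $x\notin\omega$ lie in a gap of $\cC$. Let $\Delta(x)$ be the number of points of that gap which join $\cC$ when $x$ is added. It depends only on the configuration inside the gap. Let $G,G'$ come from the steps read outwards from the ends of $\cC$. We say that $(\cC,x)$ is {\it $n$-unstable} if
$$
 |\cC|<n\qquad\hbox{and}\qquad |\cC|+\Delta(x)\ge\min\{G,G',n\}.
$$
If $|\cC|<n$ and the pair is not $n$-unstable, then by Lemma \ref{l:explore} the enlarged set is a cluster of size less than $n$. In that case, adding $x$ does not change $A_n$.

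\begin{lemma}\label{l:unstable}
Let $k\le\tau(p)$ be a power of $2$. Uniformly in $n$, the $n$-unstable pairs with $k\le|\cC|<2k$ have density $\lesssim H_k/(kt_k)$. If each pair is weighted by the squared length of the gap of $A_{|\cC|+1}$ containing $\cC$, their density is $\lesssim H_k\,kt_k$.
\end{lemma}

\noindent{\it Proof.} The gap of $\cC$ containing $x$ has length $g<k$, and it is a gap of $A_g$. By Lemma \ref{l:sieve}, it is dead, and the two explorations directed away from it reach size $g$. Stop them when they do. This gives a set with gap $(y,y+g)$ which forms a single cluster, and which we call the core. For $i/2<g\le i$ we have $\kappa_g\le C\kappa_i$. Comparing with the gaps of $A_i$, we see that the cores with $i/2<g\le i$, weighted by $\sum_x\Delta(x)$, have density at most $C\Theta_i$. The total over $g<k$ is at most $CH_k$.

By Lemma \ref{l:explore}, $\cC$ is obtained from the core by some number of steps on each side, all with $G\le2k$. For each $m<2k$, the expected number of ways of obtaining size $m$ is at most
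$$
 \max_{v\le2k}\,(r_{2k}*r_{2k})(v)\le\sum_{v\le2k}r_{2k}(v)^2\le Ck/h_k^2 .
$$
The next steps, which give $G$ and $G'$, are independent of these. The number of $m\ge k$ with $m<\min\{G,G',n\}\le m+\Delta$ is at most $\Delta\,{\bf 1}_{\{G,G'>k\}}$. So the density is at most $CH_k\,k\beta_k^2/h_k^2=CH_kq_k^2/k$, which is the first assertion.

For the second, the span of $\cC$ is at most $Ckt_k$, which contributes $\lesssim H_kkt_k$. Take the origin at $\max\cC$. Whatever the value of $|\cC|$, the squared distance to the next point of $A_{|\cC|+1}$ is at most the sum of $g^2$ over those $g>k$ for which $(0,g)$ is dead with height less than $2k$ and $g\in A_k(\omega\cap[g,\infty))$. By Lemma \ref{l:sieve}, this sum has mean at most $C(V_{2k}+k^2\lambda_k)/\kappa_k$. Substituting it for one factor $\beta_k$ gives a contribution at most $Cu_kH_k(V_{2k}+k^2\lambda_k)\lesssim H_kk$. The left side is symmetric.\qed

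\medskip
Consider now a gap of $A_n$ of length at least $n$ and height $m\ge1$, split as in \eqref{rec}. An $n$-pivotal site in it is $m$-pivotal in the left flank, or $(m+1)$-pivotal in the right flank, or forms an $n$-unstable pair with the middle cluster. We call the first two kinds {\it flank sites}.

The three pieces are independent, with the weights given in \eqref{rec}. So the flank sites have density at most $a_m(f_m+f_{m+1})$, and any weight depending on $L_m$ factors out. Weighted by the sum of the squared lengths of the flanks, they have density at most
$$
 X_m:=a_m(F_m+F_{m+1})+\zeta_mV_m(f_m+f_{m+1}).
$$

Choose $\alpha$ with $b^{1-2\alpha}>2$, and put $B_n:=Ab^{\Phi(n)}$ with $A\ge1$. We prove by induction that
\begin{equation}\label{ind}
 f_n\le B_n(\lambda_n+e_n),\qquad n\le\tau(p).
\end{equation}
Assume \eqref{ind} for $n<N$, so that $f_n\lesssim B_n/(nt_n)$. The constants below do not depend on $A$.

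\medskip
\noindent{\it Step 1: the bound on $\Theta_n$.} Suppose that a cluster $\cC$ of size $m<n$ enters $A_n$ when $x$ is added. Then either $x$ is $m$-pivotal in one of the two gaps of $A_m$ next to $\cC$, or $(\cC,x)$ is $n$-unstable. By Lemma \ref{l:unstable}, for $n\le N$,
$$
 \Theta_n\le1+\sum_{m<n}2ma_mf_m+\dsum_{k<n}2k\cdot\frac{C(\log t_k)^CH_k}{kt_k}\lesssim B_nt_n^{-3/2}+\dsum_{k<n}\frac{H_k}{t_k}.
$$
Let $Q_n:=\max_{i\le n}\Theta_it_i^{3/2-\alpha/8}/B_i$. The display shows that the $n$-th ratio is at most $o(1)(1+Q_{n-1})$. So $Q_n\le C$, and
\begin{equation}\label{Theta}
 \Theta_n\le CB_nt_n^{-3/2+\alpha/8},\qquad H_n\lesssim B_nt_n^{-3/2+\alpha/8},\qquad n\le N .
\end{equation}

\noindent{\it Step 2: the bound on $F_n$.} The gaps of height $0$ contribute at most $C$ to $F_n$. For $n<N$, Lemma \ref{l:unstable} and \eqref{Theta} give
\begin{align*}
 F_n&\lesssim1+\sum_{m<n}\big[X_m+a_m(f_m+f_{m+1})\E L_m^2\big]+\dsum_{k<n}H_kkt_k\\
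 &\lesssim B_n\,nt_n^{-1/2+\alpha/8}+\sum_{m<n}a_m(F_m+F_{m+1}).
\end{align*}
Each $F_n$ is finite, and $\sum_{m=k}^{2k}a_m\lesssim t_k^{-1/2}$. The last sum can thus be absorbed as in Step 1, and we get $F_n\le CB_n\,nt_n^{-1/2+\alpha/4}$.

\medskip
\noindent{\it Step 3: the bound on $f_N$.} Let $n:=\min\cJ$. We sort the $N$-pivotal sites according to the height $m$ of their gap. Four groups are negligible.

$\bullet$ If $m<n$, the site is $n$-pivotal. These sites have density at most $F_n/N^2\le CB_Nt^{-1-3\alpha/4}/N$.

$\bullet$ The sites with $m\ge n$ which belong to unstable pairs have density $\lesssim\sum^*_{n/2<k<N}H_k/(kt)\lesssim B_Nt^{-2+2\alpha}/N$.

$\bullet$ The flank sites with $m>\max\cJ$ have density at most $o(1)f_N$ plus a term $\lesssim B_Nt^{-1-\alpha}/N$.

$\bullet$ The flank sites with $m\in\cJ$ and a flank longer than $Nt^{-4\alpha}/3$ have density at most $Ct^{8\alpha}N^{-2}\sum_{m\in\cJ}X_m\lesssim B_Nt^{-3/2+10\alpha}/N$.

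The total is $o(1)f_N+o(s_N)B_N$. The remaining sites are flank sites with $m\in\cJ$ and $L_m>N^-$. Put $n':=1+\max\cJ$. By \eqref{ind} and Lemma \ref{l:window}, their density is at most
$$
 B_{n'}\sum_{m\in\cJ}a_m(2\lambda_m+e_m+e_{m+1})\,\P(L_m>N^-)\le(2+o(1))\,B_{n'}(\lambda_{N^-}+s_N).
$$
We have $B_{n'}/B_N\to b^{-(1-2\alpha)}<\frac12$ and $\lambda_{N^-}+s_N\le\lambda_N+e_N$. So \eqref{ind} holds at $N$ as soon as $N$ exceeds a constant independent of $A$. We choose $A$ so that it holds for the smaller values. The proposition follows from \eqref{russo}, \eqref{ind} and \eqref{Theta}.\qed

\subsection{Proof of Proposition \ref{p:dlow}}

A site $x\notin\omega$ is {\it $n$-decisive} if it lies in a gap of $A_n$ longer than $n$, and if $A_n(\omega\cup\{x\})$ has no gap longer than $n$ in that interval. This depends only on the configuration inside the gap. Let $\tilde f_n$ be the density of such sites.

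Fix $b_1\in(b,2)$, choose $\alpha$ with $b_1^{1+2\alpha}<2$, and put $B_n:=b_1^{\Phi(n)}/A$. We prove by induction that
\begin{equation}\label{ind2}
 \tilde f_n\ge B_n(\lambda_n-e_n),\qquad n\le\tau(p).
\end{equation}
In an empty gap of length $n+1$, the first site is $n$-decisive. So \eqref{ind2} holds on any bounded range if $A$ is large.

Consider a gap of $A_N$ of height $m\in\cJ$ which contains a single cluster $\cC$ of size $m$. Such gaps have density $(\kappa_N/\kappa_m)^2\rho_m$ in the decomposition leading to \eqref{rec}, and both flanks are distributed as typical gaps of $A_m$ longer than $m$. Suppose that the span of $\cC$ exceeds $N$, that $x$ is $m$-decisive in one flank, and that the other flank has length at most $N$. Adding $x$ joins $\cC$ to one end of the gap, through gaps of length at most $m$. So $x$ is $N$-decisive, and it brings at least $m\ge N/t$ new points into $A_N$. The density of these sites is at least
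$$
 T_N:=2\sum_{m\in\cJ}\frac{\kappa_N^2}{\kappa_m^2}\,a_m\tilde f_m\,\P(L_m>N)\,\P(\Gamma_m\le N).
$$
If $\lambda_m>e_m$, then $\P(\Gamma_m>N)\le V_m/(s_mN^2)=o(1)$. Let $n:=\min\cJ$. By the induction hypothesis and Lemma \ref{l:window},
$$
 T_N\ge(2-o(1))\,B_n\sum_{m\in\cJ}a_m(\lambda_m-e_m)^+\,\P(L_m>N)\ge(2-o(1))\,B_n(\lambda_{N^+}-s_N)^+ .
$$
We have $B_n/B_N\to b_1^{-(1+2\alpha)}>\frac12$ and $\lambda_{N^+}-s_N\ge\lambda_N-e_N$. So $\tilde f_N\ge T_N\ge B_N(\lambda_N-e_N)$ as soon as $N$ exceeds a constant independent of $A$. This proves \eqref{ind2}. It also shows that, for large $N\le\tau(p)$,
$$
 \theta_N'\ge\Theta_N\ge(N/t)\,B_N(\lambda_N-e_N).
$$

Finally, let $N<\tau(p)$ be large, and let $k$ be given by \eqref{peak}. By \eqref{window}, $k\ge N/t$, and $\lambda_n\ge\lambda_k\ge c/(kt)$ for $k/2\le n\le k$. On the other hand, by telescoping,
$$
 \sum_{k/2\le n\le k}e_n\lesssim t^{-1-4\alpha}+t^{-1-\alpha/2}.
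$$
Hence $\sum_{k/2\le n\le k}(\lambda_n-e_n)\ge c/t$. Since $B_n\ge cB_N$ in this range, we obtain
$$
 \sum_{n\le N}\frac{\theta_n'}{n}\ge\frac{c\,B_N}{t^2}\ge c\,b^{\Phi(N)} .
$$
For bounded $N$, the inequality follows from $\theta_1'=1$.\qed

\end{document}
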